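\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newenvironment{Pf}{\textbf{Proof }}{\hspace{\stretch{1}}$\square$}

\DeclareMathOperator{\dimv}{\underline\dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\begin{center}
{\Large\bf A Direct Proof of the Structure Theorem\\[3pt] for Affine Composition Algebras}
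\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Hubery's structure theorem and PBW basis for the composition algebra of an affine quiver without oriented cycles. The argument counts homomorphisms over a fixed finite field. It uses neither quantum groups, nor Green's formula, nor reflection functors.
\end{abstract}

\section{Introduction}

The simple modules of a quiver generate a subalgebra $\cC$ of its Ringel-Hall algebra \cite{Ringel}, called the composition algebra. For a Dynkin quiver this is the whole Hall algebra. For an affine quiver it is smaller, and one would like to know which combinations of modules belong to it.

Zhang \cite{Zhang} split $\cC$ into a preprojective part $\cP$, a regular part and a preinjective part $\cI$. Hubery \cite{Hubery}, extending work of Sz\'ant\'o \cite{Szanto} on the Kronecker quiver, determined the regular part and obtained
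$$\cC=\cP\otimes\bQ[\fp(1),\fp(2),\ldots]\otimes\cC_{x_1}\otimes\cdots\otimes\cC_{x_r}\otimes\cI.$$
Here the $\fp(n)$ are explicit sums of regular modules, and the $\cC_{x_i}$ are the composition algebras of the non-homogeneous tubes. He places the factors inside $\cC$ using reflection functors, a computation of Hall numbers and Hall-Littlewood functions. Equality then comes from a dimension count, which rests on the identification of $\cC$ with a quantum group \cite{Green, Ringel} and on the root multiplicities of affine Lie algebras.

Later constructions of PBW bases \cite{LXZ, XXZ} start from the same identification and from known bases for cyclic quivers. Burban and Schiffmann \cite{BS} treat the analogous question for weighted projective lines, using stability conditions and Green's comultiplication. Hennecart \cite{Henn}, and then Deng and Li \cite{DL}, study the complementary question of the primitive elements.

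Here we prove the decomposition (Theorem \ref{main}) from the classical description of the module category alone, for every orientation without oriented cycles and every finite field. We begin with the algebra $\cT$ generated by the sums of all regular modules of a given dimension vector. Counting maps to a preinjective module, together with an induction on the defect, shows that $\cC=\cP\cT\cI$. Counting maps to and from a regular simple then gives the structure of $\cT$. These two arguments replace the dimension count, and to our knowledge they are new. The second theorem of \cite{Hubery}, on the centre of the Hall algebra of a cyclic quiver, is not needed and is not considered.

Several of the tools are borrowed. Lemma \ref{inclusion} is known (see \cite{Zhang, Hubery}), and our proof is a case of Reineke's Harder-Narasimhan recursion \cite{Reineke}. Lemma \ref{hecke} is modelled on the action of Hecke operators on vector bundles \cite{Kapranov}. Sorting maps by their kernels to obtain a Hall algebra identity is a standard device (see for example \cite{Bridgeland}). Lemma \ref{newton} is classical \cite{Macd}, and the Fourier transform of flag functions in Lemma \ref{fourier} goes back to Lusztig \cite{Lusztig}. We include proofs of all of these.

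Section 2 fixes the notation and lists the facts about modules that we use. The equality $\cC=\cP\cT\cI$ is proved in Section 3, and a spanning set for $\cT$ is found in Section 4. In Section 5 we show that this set is linearly independent and deduce the structure theorem.

\section{Modules and Hall algebras}

Let $Q$ be a connected affine quiver without oriented cycles and $k$ a field with $q$ elements. Modules are finite dimensional $kQ$-modules, and $\tau$ is the Auslander-Reiten translate. The Euler form depends only on dimension vectors and satisfies
\begin{equation}\label{euler}
\begin{aligned}
\langle M,N\rangle&=\dim\Hom(M,N)-\dim\Ext^1(M,N)\\
&=\dim\Hom(M,N)-\dim\Hom(N,\tau M).
\end{aligned}
\end{equation}
Let $\delta$ be the minimal positive imaginary root. Then $\langle\beta,\beta\rangle=0$ if and only if $\beta\in\mathbb Z\delta$. The defect of $\beta$ is $\partial\beta:=\langle\delta,\beta\rangle=-\langle\beta,\delta\rangle$.

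We use the following standard facts, for which see \cite{DR} and \cite{CB}.
\begin{enumerate}
\item[(M1)] An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. For $P$ preprojective, $R$ regular and $I$ preinjective,
\begin{gather*}
\Hom(R,P)=\Hom(I,P)=\Hom(I,R)=0,\\
\Ext^1(P,R)=\Ext^1(P,I)=\Ext^1(R,I)=0.
\end{gather*}
In particular, submodules of preprojectives are preprojective, and quotients of preinjectives are preinjective.

\item[(M2)] A preprojective or preinjective indecomposable is the only indecomposable of its dimension vector. Each of these two families can be totally ordered so that $\Hom(M,N)\neq0$ implies $M\leq N$. For any such ordering, $\Ext^1(M,N)=0$ whenever $M\leq N$.

\item[(M3)] The regular modules are closed under kernels, cokernels and extensions. They form the direct sum of a family of tubes, indexed by the closed points $x$ of $\mathbb P^1_k$. Let $d_x$ be the degree of $x$. The regular simples in the tube $x$ form a $\tau$-orbit, whose size $l_x$ is the rank of the tube, and their dimension vectors add up to $d_x\delta$. The indecomposables in a tube are regular uniserial, with factors $E,\tau^{-1}E,\tau^{-2}E,\ldots$ starting from the regular socle $E$.

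\item[(M4)] A tube is equivalent to the category of nilpotent representations of the cyclic quiver with $l_x$ vertices over the field with $q^{d_x}$ elements. There are $r\leq3$ non-homogeneous tubes $x_1,\ldots,x_r$, that is, tubes of rank at least 2. They have degree 1, and if $r=3$ then one of them has rank 2.
\end{enumerate}

The Hall algebra $\cH$ consists of the finitely supported $\bQ$-valued functions on isomorphism classes of modules, with product
$$(fg)(X)=\sum_{U\subset X}f(X/U)\,g(U).$$
We write $[M]$ for the characteristic function of the class of $M$, so that $[0]=1$. The algebra is graded by dimension vector, and $f_\alpha$ is the component of $f$ of degree $\alpha$ (zero if $\alpha$ has a negative entry). The composition algebra $\cC$ is generated by the classes of the simple modules.

The same formula multiplies functions of arbitrary support. For a graded subspace $\cV\subset\cH$, let $\widehat\cV$ be the space of functions all of whose components lie in $\cV$. If $\cV$ is a subalgebra, then each $f\in\widehat\cV$ with $f_0=1$ is invertible in $\widehat\cV$.

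Let $\cP$, $\cH^{\mathrm{reg}}$ and $\cI$ be the subalgebras spanned by the preprojective, regular and preinjective modules. By (M1) we have
\begin{equation}\label{PRI}
[P][R][I]=[P\oplus R\oplus I],
\end{equation}
so multiplication identifies $\cP\otimes\cH^{\mathrm{reg}}\otimes\cI$ with $\cH$ as a vector space. By (M3), the algebra $\cH^{\mathrm{reg}}$ is the tensor product of the Hall algebras $\cH_x$ of the tubes. Finally, if $M_1\leq\cdots\leq M_m$ are indecomposables in one of the families of (M2), then
\begin{equation}\label{ordered}
[M_1]\cdots[M_m]=c\,[M_1\oplus\cdots\oplus M_m]\quad\textrm{for some }c>0.
\end{equation}

\section{The triangular decomposition}

Let $\chi$ be the constant function with value 1. Let $\pi$, $\rho$ and $\iota$ be the characteristic functions of the preprojective, regular and preinjective modules, so that $\chi=\pi\rho\iota$ by \eqref{PRI}. We define $\cT$ to be the subalgebra generated by the components $\rho_\alpha$.

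\begin{Thm}\label{triangular}
We have $\cC=\cP\cT\cI$.
\end{Thm}

Two lemmas prepare for the proof.

\begin{Lem}\label{inclusion}
The algebra $\cC$ contains every $\chi_\alpha$, as well as $\cP$, $\cT$ and $\cI$.
\end{Lem}

\begin{Pf}
Number the simples $S_1,\ldots,S_N$ so that $\Ext^1(S_j,S_i)=0$ for $j\geq i$. Then $\chi_\alpha=[S_1^{\alpha_1}]\cdots[S_N^{\alpha_N}]$, and $[S_i^m]$ is a multiple of $[S_i]^m$. Thus $\chi_\alpha\in\cC$.

For $\alpha\neq0$, the identity $\chi=\pi\rho\iota$ expresses $\pi_\alpha+\rho_\alpha+\iota_\alpha$ in terms of $\chi_\alpha$ and components of $\pi$, $\rho$, $\iota$ of smaller degree. At most one of $\pi_\alpha$, $\rho_\alpha$, $\iota_\alpha$ is non-zero, according to the sign of $\partial\alpha$. By induction they all lie in $\cC$.

Now let $P$ be preprojective of dimension vector $\alpha$, and use induction on $\alpha$ again. If $P$ is decomposable, then $[P]\in\cC$ by \eqref{ordered}. If it is indecomposable, then $\pi_\alpha-[P]$ is a sum of decomposable preprojectives, so once more $[P]\in\cC$. The same argument applies to preinjectives.
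\end{Pf}

\begin{Lem}\label{hecke}
We have $\cT\cP\subset\cP\cT$ and $\cI\cT\subset\cT\cI$.
\end{Lem}

\begin{Pf}
Let $P$ be preprojective. The value of $\left|\Aut P\right|\rho[P]$ at $X$ is the number of monomorphisms $g:P\to X$ with regular cokernel. By (M1) this vanishes unless $X=P'\oplus R$ with $P'$ preprojective and $R$ regular. In that case write $g':P\to P'$ for the first component of a map $g:P\to X$. The snake lemma gives an exact sequence
$$0\to\Ker g\to\Ker g'\to R\to\Coker g\to\Coker g'\to0.$$
If $g'$ is injective with regular cokernel, then so is $g$. Conversely, if $g$ is injective with regular cokernel, then $\Ker g'$ and $\Coker g'$ are regular by (M3). As $\Ker g'$ is also preprojective, it is zero.

The second component of $g$ is therefore an arbitrary element of $\Hom(P,R)$, a set of size $q^{\langle P,R\rangle}$. Let $f\in\widehat\cP$ be the restriction of $\rho[P]$ to the preprojectives. Then \eqref{PRI} gives
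$$\rho[P]=f\cdot\sum_\gamma q^{\langle P,\gamma\rangle}\rho_\gamma.$$
Hence $\rho_\beta[P]\in\cP\cT$ for all $\beta$, which proves the first inclusion. The second follows by applying the duality $\Hom_k(-,k)$ to the first inclusion for the opposite quiver.
\end{Pf}

\medskip
\noindent\textbf{Proof of Theorem \ref{triangular} }
Put $\cV:=\cP\cT\cI$. By Lemma \ref{inclusion} we have $\cV\subset\cC$, and by Lemma \ref{hecke} we have $(\cP\cT)\,\cV\,(\cT\cI)\subset\cV$. Since $\chi=\pi\rho\iota$, the space $\cV$ contains every $\chi_\alpha$, and in particular the class of every simple module.

Suppose that $\cV_\alpha\neq\cC_\alpha$, with $\alpha$ minimal. Then $\alpha=\beta+\gamma$ for some non-zero $\beta$ and $\gamma$ with $\cC_\beta\cC_\gamma\not\subset\cV$. Choose such a pair with $\partial\beta$ minimal, so that
\begin{equation}\label{minimal}
\cC_{\beta'}\cC_{\alpha-\beta'}\subset\cV\quad\textrm{whenever }0<\beta'<\alpha\textrm{ and }\partial\beta'<\partial\beta.
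\end{equation}

The spaces $\cC_\beta=\cV_\beta$ and $\cC_\gamma=\cV_\gamma$ are spanned by monomials $[P']t[I]$ and $[P]t'[I']$ respectively, with $t,t'\in\cT$ homogeneous. Consider a product $[P']t[I]\cdot[P]t'[I']$ which is not in $\cV$. Then $[I][P]\notin\cV$. The minimality of $\alpha$ forces $\dimv I=\beta$ and $\dimv P=\gamma$, so the other four factors are scalars.

If $I$ is decomposable, then by \eqref{ordered} the element $[I][P]$ is a multiple of $[I_1]\cdot[I_2][P]$, for non-zero preinjectives $I_1$ and $I_2$. If $P$ is decomposable, then it is a multiple of $[I][P_1]\cdot[P_2]$, for non-zero preprojectives $P_1$ and $P_2$. In both cases the factor to the left of the dot has defect less than $\partial\beta$, contrary to \eqref{minimal}. So $I$ and $P$ are indecomposable, and are determined by $\beta$ and $\gamma$.

Thus, up to scalars, $[I][P]$ is the only product of monomials in $\cC_\beta\cC_\gamma$ lying outside $\cV$. When we expand $\chi_\gamma=(\pi\rho\iota)_\gamma$ into monomials, $[P]$ occurs exactly once. Therefore
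\begin{equation}\label{bad}
[I]\chi_\gamma\notin\cV.
\end{equation}

We now count maps to $I$. Let $F(X)$ be the number of homomorphisms $X\to I$, and $G(X)$ the number of monomorphisms. Sorting maps by their kernels gives $F=G\chi$. The function $F$ is multiplicative on direct sums, and its restriction to the regular modules is $\sum_\nu q^{\langle\nu,I\rangle}\rho_\nu$. Hence $F\in\widehat\cV$ by \eqref{PRI}, and so $G=F\chi^{-1}\in\widehat\cC$. In degree $\alpha$ we have
$$F_\alpha=\chi_\alpha+\sum_{0<\beta'<\beta}G_{\beta'}\,\chi_{\alpha-\beta'}+\left|\Aut I\right|[I]\chi_\gamma.$$
If a term $G_{\beta'}$ in this sum is non-zero, then $\beta'$ is the dimension vector of a proper submodule of $I$. The quotient is a non-zero preinjective, so $\partial\beta'<\partial\beta$. By \eqref{minimal} the whole sum lies in $\cV$. So do $F_\alpha$ and $\chi_\alpha$, and this contradicts \eqref{bad}.
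\hspace{\stretch{1}}$\square$

\section{The regular part}

Fix an indecomposable preinjective $I_0$ of defect 1, for instance the injective at a vertex $i$ with $\delta_i=1$. (In \cite{Hubery} the module $I_0$ is also required to be simple.) For $E$ regular simple we have $\langle E,I_0\rangle=\dim\Hom(E,I_0)$, and over the tube $x$ these numbers add up to $d_x$. By (M4), each tube therefore contains a unique regular simple $S_x$ with a non-zero map to $I_0$.

Let $R_x(m)$ be the indecomposable with regular socle $S_x$ and regular length $ml_x$. Its dimension vector is $md_x\delta$. For a partition $\lambda$ with $\ell(\lambda)$ parts, put $u_x(\lambda):=[\bigoplus_iR_x(\lambda_i)]$. Following \cite{Hubery}, we define
\begin{gather*}
p_x(m):=\sum_{\lambda\vdash m}(1-q^{d_x})\cdots(1-q^{(\ell(\lambda)-1)d_x})\,u_x(\lambda),\\
\fp(n):=\sum_{md_x=n}\frac1m\,p_x(m).
\end{gather*}

Under (M4), the direct sums of the $R_x(m)$ correspond to the nilpotent representations in which every arrow is invertible, apart from one fixed arrow. They thus form an exact abelian subcategory, closed under extensions, and equivalent to the category of finite length modules over $\mathfrak o:=\mathbb F_{q^{d_x}}[[t]]$. The $u_x(\lambda)$ span its Hall algebra, which is commutative because $\mathfrak o$-modules of finite length are self-dual. In particular, the $\fp(n)$ commute.

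Let $\cC_{x_i}\subset\cH_{x_i}$ be the subalgebra generated by the regular simples, and put
$$\cA:=\cC_{x_1}\cdots\cC_{x_r}\cong\cC_{x_1}\otimes\cdots\otimes\cC_{x_r}.$$

\begin{Prop}\label{span}
We have $\cT=\bQ[\fp(1),\fp(2),\ldots]\cdot\cA$.
\end{Prop}

For the rest of this section, $E$ denotes a regular simple in a non-homogeneous tube, and we write $e:=\dimv E$ and $e':=\dimv\tau E$. Since $\End E=k$ and $\tau E\not\cong E$, formula \eqref{euler} gives $\langle e,e\rangle=1$ and $\langle e,e'\rangle=-1$. A regular module of dimension vector $e$ thus receives a non-zero map from $E$, and this map must be an isomorphism. Hence $[E]=\rho_e$, and $\cA\subset\cT$. We consider the left ideal
$$\cJ:=\sum_E\cT[E].$$

\begin{Lem}\label{ideal}
The left ideal $\cJ$ contains $\rho_\beta$ for all $\beta\notin\mathbb Z\delta$, and it is a two-sided ideal of $\cT$.
\end{Lem}

\begin{Pf}
Let $X$ be regular. A non-zero map $E\to X$ is injective with regular cokernel, and a non-zero map $X\to\tau E$ is surjective with regular kernel. So $\left|\Hom(E,X)\right|$ and $\left|\Hom(X,\tau E)\right|$ are the values at $X$ of $\rho+(q-1)\rho[E]$ and of $\rho+(q-1)[\tau E]\rho$ respectively. By \eqref{euler}, we have for all $\beta$
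$$\rho_\beta+(q-1)\rho_{\beta-e}[E]=q^{\langle e,\beta\rangle}\big(\rho_\beta+(q-1)[\tau E]\rho_{\beta-e'}\big),$$
and therefore
\begin{equation}\label{cong}
(q-1)[\tau E]\rho_{\beta-e'}\equiv(q^{-\langle e,\beta\rangle}-1)\rho_\beta\pmod{\cJ}.
\end{equation}

Suppose that $\langle e,\beta\rangle>0$. Then $\langle e,\beta-e'\rangle>0$ as well. By \eqref{cong}, if $\rho_{\beta-e'}\in\cJ$ then $\rho_\beta\in\cJ$. Since $\rho_{\beta-je'}=0$ for large $j$, it follows that $\rho_\beta\in\cJ$.

Suppose instead that $\rho_\beta\neq0$ and $\langle e,\beta\rangle\leq0$ for every $E$. Over each non-homogeneous tube these numbers add up to $\partial\beta=0$, so they all vanish. As $\beta$ is a sum of vectors $e$ and a multiple of $\delta$, we obtain $\langle\beta,\beta\rangle=0$, that is, $\beta\in\mathbb Z\delta$. This proves the first assertion.

The right hand side of \eqref{cong} now lies in $\cJ$ for every $\beta$, since it vanishes when $\beta\in\mathbb Z\delta$. Hence $[E]\rho_\gamma\in\cJ$ for all $E$ and $\gamma$, and so $\cJ\cT\subset\cJ$.
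\end{Pf}

\begin{Lem}\label{newton}
We have $\prod_x\sum_\lambda u_x(\lambda)=\exp\sum_{n\geq1}\fp(n)$.
\end{Lem}

\begin{Pf}
Fix $x$ and put $s:=q^{d_x}$. For an $\mathfrak o$-module $U$, write $|U|$ for its length and $\ell(U)$ for its minimal number of generators. Let $M$ be an $\mathfrak o$-module of length $n$. Counting the maps $\mathfrak o^j\to M$ according to their images gives
$$z^n=\sum_{U\subset M}z^{|U|}\prod_{i=0}^{\ell(U)-1}(1-s^iz^{-1})\quad\textrm{for }z=s^j.$$
This holds for all $j$, so it is an identity of Laurent polynomials in $z$. Differentiating at $z=1$ yields
$$n=\sum_{0\neq U\subset M}(1-s)\cdots(1-s^{\ell(U)-1}).$$
With $h(n):=\sum_{\lambda\vdash n}u_x(\lambda)$, this says that $nh(n)=\sum_{m=1}^nh(n-m)p_x(m)$. These are Newton's identities, so $\sum_nh(n)=\exp\sum_mp_x(m)/m$. Now take the product over all $x$.
\end{Pf}

\medskip
\noindent\textbf{Proof of Proposition \ref{span} }
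Call a regular module $X$ null if $\langle X,I_0\rangle=0$, or equivalently if no $S_x$ is a regular composition factor of $X$. Let $a$ be the characteristic function of the null modules. Let $b$ be that of the regular modules with no non-zero null submodule, that is, those whose regular socle is a sum of modules $S_x$. Every regular module has a unique null submodule with quotient of the second kind, namely the largest one. Thus $\rho=ba$.

Now $a$ is the sum of the $\rho_\beta$ with $\langle\beta,I_0\rangle=0$, and $\langle n\delta,I_0\rangle=n$. So $a\in1+\widehat\cJ$ by Lemma \ref{ideal}. Hence $b=\rho a^{-1}\in\widehat\cT$, and $\rho-b=b(a-1)\in\widehat\cJ$.

Let $X$ have dimension vector $n\delta$ and satisfy $b(X)=1$. For a non-homogeneous tube $x$ we have
$$\dim\Hom(S_x,X)-\dim\Hom(X,\tau S_x)=\langle S_x,n\delta\rangle=0.$$
The first term counts the indecomposable summands of $X$ in the tube $x$. The second counts those with regular top $\tau S_x$, which are those of the form $R_x(m)$. So $X$ is a direct sum of modules $R_x(m)$, for various $x$ and $m$. Conversely $b$ takes the value 1 on every such sum, and Lemma \ref{newton} gives
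$$\sum_{n\geq0}b_{n\delta}=\exp\sum_{n\geq1}\fp(n).$$
The $b_{n\delta}$ and the $\fp(n)$ therefore generate the same subalgebra of $\cT$.

By Lemma \ref{ideal}, the algebra $\cT/\cJ$ is generated by the elements $\rho_{n\delta}\equiv b_{n\delta}$. Hence $\cT=\bQ[\fp(1),\fp(2),\ldots]+\sum_E\cT[E]$, and the proposition follows by induction on the degree.
\hspace{\stretch{1}}$\square$

\section{The structure theorem}

It remains to prove linear independence. This is immediate when there is a homogeneous tube of every degree. The only exception occurs for $q=2$ and $r=3$, and is covered by the following lemma.

\begin{Lem}\label{fourier}
Let $q=2$ and let $x$ be a tube of rank 2, with regular simples $S$ and $S'$. Put $\sigma:=[S\oplus S']$, and let $W_m\subset\cH_x$ be the span of the words in $[S]$, $[S']$ and $\sigma$ which contain $\sigma$ fewer than $m$ times. If $f\in\cC_x$ and $\sigma^mf\in W_m$, then $f=0$.
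\end{Lem}

\begin{Pf}
By (M4), an object of the tube is a $\mathbb Z/2$-graded vector space $V$ with a nilpotent odd endomorphism. We grade $\cH_x$ by the graded dimension of $V$, and may assume that $f$ is homogeneous. An element $g\in\cH_x$ of degree $\dimv V$ is a function on the odd endomorphisms of $V$, taken to be zero on those which are not nilpotent. Its Fourier transform is the function on the same space given by
$$\Phi g(z):=\sum_y(-1)^{\tr(yz)}g(y).$$
The trace form on odd endomorphisms is non-degenerate, so $\Phi$ is injective.

Let $w$ be a word. A flag of type $w$ is a graded flag $V=V_0\supset V_1\supset\cdots$ whose successive quotients have the dimensions of the letters of $w$. The letters are semisimple, so $w(y)$ is the number of such flags with $yV_{i-1}\subset V_i$ for all $i$. For a fixed flag these $y$ form a subspace, whose cardinality $c_w$ depends only on $w$. Its orthogonal complement consists of the $z$ with $zV_i\subset V_i$ for all $i$. Hence
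$$\Phi w(z)=c_w\cdot\#\{z\textrm{-stable flags of type }w\}.$$
An odd endomorphism of a one-dimensional space is zero. So if $w$ contains $\sigma$ exactly $j$ times and $\Phi w(z)\neq0$, then $z$ has at most $2j$ non-zero eigenvalues, counted with multiplicity. In particular, $\Phi f$ is supported on the nilpotent endomorphisms.

Let $z'$ be a nilpotent odd endomorphism of a space $V'$ whose graded dimension is the degree of $f$. Let $z''$ be the direct sum of $m$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, acting on a space $V''$ of dimension $(m,m)$, and put $z:=z'\oplus z''$. Then $z$ has $2m$ non-zero eigenvalues, so $\sigma^mf\in W_m$ gives $\Phi(\sigma^mf)(z)=0$.

On the other hand, let $w$ be a word in $[S]$ and $[S']$ of the same degree as $f$. In a $z$-stable flag of type $\sigma^mw$, the map $z$ is nilpotent on $V_m$, so $V_m=V'$. Such a flag is thus a pair of stable flags, of type $\sigma^m$ in $V''$ and of type $w$ in $V'$. Moreover $c_{\sigma^mw}=\kappa\,c_{\sigma^m}c_w$, where $\kappa$ is the number of odd maps $V''\to V'$. By linearity,
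$$0=\Phi(\sigma^mf)(z)=\kappa\cdot\Phi(\sigma^m)(z'')\cdot\Phi f(z').$$
The first two factors on the right are positive, so $\Phi f(z')=0$. Hence $\Phi f=0$, and $f=0$.
\end{Pf}

\begin{Prop}\label{free}
The monomials in the $\fp(n)$ form a basis of $\cT$ as a right $\cA$-module.
\end{Prop}

\begin{Pf}
They generate $\cT$ by Proposition \ref{span}. We show by induction on $n$ that the monomials in $\fp(1),\ldots,\fp(n)$ are independent over $\cA$. For this it suffices to show that a relation
\begin{equation}\label{relation}
\sum_{j=0}^m\fp(n)^jf_j=0,\qquad f_j\in\bQ[\fp(1),\ldots,\fp(n-1)]\cdot\cA,
\end{equation}
forces $f_m=0$. Given a tube $x$ of degree $n$, write $\cH^{\mathrm{reg}}=\cH_x\otimes\cH'$, where $\cH'$ comes from the other tubes. Then $\fp(n)\in u_x(1)+\cH'$.

If $x$ can be chosen homogeneous, then every $f_j$ lies in $\cH'$. The part of \eqref{relation} of regular length $m$ in the tube $x$ reads $u_x(1)^m\otimes f_m=0$, so $f_m=0$.

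The line $\mathbb P^1_k$ has points of every degree, and $q+1$ points of degree 1. By (M4), the only remaining case is therefore $n=1$, $q=2$ and $r=3$, and then we can choose $x$ of rank 2. In the notation of Lemma \ref{fourier} we have $u_x(1)=[\tau S_x][S_x]-\sigma$, and each $f_j$ lies in $\cA\subset\cC_x\otimes\cH'$. So \eqref{relation} gives $\sigma^mf_m\in W_m\otimes\cH'$. Expanding $f_m$ in a basis of $\cH'$ and applying the lemma to each coefficient, we obtain $f_m=0$.
\end{Pf}

\medskip
Order the indecomposable preprojectives, and the indecomposable preinjectives, as in (M2). Choose any basis of each $\cC_{x_i}$, for example a PBW basis from \cite{DD}.

\begin{Thm}[Hubery]\label{main}
The $\fp(n)$ are commuting, algebraically independent elements of $\cC$, and multiplication is a bijection
$$\cP\otimes\bQ[\fp(1),\fp(2),\ldots]\otimes\cC_{x_1}\otimes\cdots\otimes\cC_{x_r}\otimes\cI\longrightarrow\cC.$$
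Thus $\cC$ has as a basis the products
$$[P_1]\cdots[P_m]\cdot\fp(a_1)\cdots\fp(a_s)\cdot C_1\cdots C_r\cdot[I_1]\cdots[I_t],$$
where
\begin{enumerate}
\item $P_1\leq\cdots\leq P_m$ are indecomposable preprojectives;
\item $1\leq a_1\leq\cdots\leq a_s$;
\item $C_i$ belongs to the chosen basis of $\cC_{x_i}$;
\item $I_1\leq\cdots\leq I_t$ are indecomposable preinjectives.
\end{enumerate}
\end{Thm}

\begin{Pf}
The multiplication map $\cP\otimes\cT\otimes\cI\to\cH$ is injective by \eqref{PRI}, and has image $\cC$ by Theorem \ref{triangular}. Proposition \ref{free} identifies $\cT$ with $\bQ[\fp(1),\fp(2),\ldots]\otimes\cA$, the first factor being a polynomial ring on the $\fp(n)$, and $\cA=\cC_{x_1}\otimes\cdots\otimes\cC_{x_r}$. Finally, the ordered products in 1 and 4 are bases of $\cP$ and $\cI$ by \eqref{ordered}.
\end{Pf}

\begin{thebibliography}{99}
\bibitem{Bridgeland} \textsc{T.~Bridgeland}, `Hall algebras and curve-counting invariants', \textit{J. Amer. Math. Soc.} 24 (2011) 969--998.
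\bibitem{BS} \textsc{I.~Burban} and \textsc{O.~Schiffmann}, `The composition Hall algebra of a weighted projective line', arXiv:1003.4412.
\bibitem{CB} \textsc{W.~Crawley-Boevey}, \textit{Lectures on representations of quivers} (Oxford, 1992).
\bibitem{DD} \textsc{B.~Deng} and \textsc{J.~Du}, `Monomial bases for quantum affine $\mathfrak{sl}_n$', arXiv:math/0307258.
\bibitem{DL} \textsc{B.~Deng} and \textsc{W.~Li}, `Primitive elements in Ringel-Hall algebras of tame hereditary algebras', arXiv:2603.08169.
\bibitem{DR} \textsc{V.~Dlab} and \textsc{C.M.~Ringel}, `Indecomposable representations of graphs and algebras', \textit{Mem. Amer. Math. Soc.} 6 (1976), no.~173.
\bibitem{Green} \textsc{J.A.~Green}, `Hall algebras, hereditary algebras and quantum groups', \textit{Invent. Math.} 120 (1995) 361--377.
\bibitem{Henn} \textsc{L.~Hennecart}, `Isotropic cuspidal functions in the Hall algebra of a quiver', arXiv:1903.04378.
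\bibitem{Hubery} \textsc{A.~Hubery}, `The composition algebra of an affine quiver', arXiv:math/0403206.
\bibitem{Kapranov} \textsc{M.~Kapranov}, `Eisenstein series and quantum affine algebras', \textit{J. Math. Sci.} 84 (1997) 1311--1360.
\bibitem{LXZ} \textsc{Z.~Lin}, \textsc{J.~Xiao} and \textsc{G.~Zhang}, `Representations of tame quivers and affine canonical bases', \textit{Publ. Res. Inst. Math. Sci.} 47 (2011) 825--885.
\bibitem{Lusztig} \textsc{G.~Lusztig}, `Quivers, perverse sheaves, and quantized enveloping algebras', \textit{J. Amer. Math. Soc.} 4 (1991) 365--421.
\bibitem{Macd} \textsc{I.G.~Macdonald}, \textit{Symmetric functions and Hall polynomials} (2nd ed.) (Clarendon Press, Oxford, 1995).
\bibitem{Reineke} \textsc{M.~Reineke}, `The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli', \textit{Invent. Math.} 152 (2003) 349--368.
\bibitem{Ringel} \textsc{C.M.~Ringel}, `Hall algebras and quantum groups', \textit{Invent. Math.} 101 (1990) 583--592.
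\bibitem{Szanto} \textsc{C.~Sz\'ant\'o}, `Hall numbers and the composition algebra of the Kronecker algebra', \textit{Algebr. Represent. Theory} 9 (2006) 465--495.
\bibitem{XXZ} \textsc{J.~Xiao}, \textsc{H.~Xu} and \textsc{M.~Zhao}, `Tame quivers and affine bases I: a Hall algebra approach to the canonical bases', arXiv:2107.03095.
\bibitem{Zhang} \textsc{P.~Zhang}, `Composition algebras of affine type', \textit{J. Algebra} 206 (1998) 505--540.
\end{thebibliography}

\end{document}
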